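\documentclass[aps,prl,preprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\vq}{\bm q}
\newcommand{\br}{\bm r}
\newcommand{\vV}{\bm V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{Active Brownian Baths Resist Every Weak Probe in Three and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether an ideal active bath can deliver mechanical power to a weak moving probe is decided by the sign of a kernel built from free-particle trajectories.
For active Brownian particles this kernel takes negative values in two dimensions, and it has been conjectured to be nonnegative in dimensions $d\geq3$.
We prove the conjecture, with strict positivity at every wave number, frequency, and persistence length.
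The proof rests on an exact sum rule over angular harmonics whose weights depend only on the phase velocity of the perturbation.
The sum rule also shows that the linear friction of any weak probe is at least one third of its value in a Brownian bath of equal diffusivity.
Positivity persists with randomizing tumbles of finite duration, translational diffusion, and distributed swimming speeds.
At second order in the coupling, no cyclic potential, however it varies in space and time, extracts work from these baths.
\end{abstract}

\maketitle

Self-propelled particles exert forces on immersed objects that an equilibrium fluid cannot produce~\cite{bechinger,granek}.
One example is negative drag, in which the bath pushes a moving object forward~\cite{foffano,knippenberg}.
It occurs for penetrable probes among run-and-tumble particles (RTPs) on a line and among active Brownian particles (ABPs) in a plane, and it can set a symmetric probe into spontaneous motion~\cite{kim,pei}.

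Woo, Choi, and Rieger reduced the weak-probe problem to the sign of one kernel, fixed by the self-intermediate scattering function (self-ISF) of a free particle~\cite{woo1}.
They excluded negative drag for active Ornstein--Uhlenbeck particles in all dimensions and for complete-reset RTPs in $d\geq2$, and they found negative modes for ABPs in $d=2$.
For ABPs in $d\geq3$, which include the standard model of a bulk suspension, they conjectured a nonnegative kernel on the basis of numerics and large-$d$ asymptotics.
Subsequent work has addressed free probes and higher orders in the coupling~\cite{woo2}, as well as traveling potentials and motility waves~\cite{woo3}, with applications in one and two dimensions.
To our knowledge the conjecture has remained open.

The arguments for the other models do not carry over.
The ABP self-ISF oscillates in time~\cite{kurzthaler2016}, so its sine transform has no evident sign.
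Its Laplace transform is an infinite continued fraction, familiar from the wormlike chain~\cite{spakowitz,mehraeen}, and ever more levels of this fraction contribute as the persistence length grows.

Here we prove the conjecture for every $d\geq3$.
We write the kernel as a weighted sum of squared angular amplitudes, with weights that do not depend on the persistence length.
At most three weights are negative, and the corresponding terms are dominated by their neighbors.
The same representation gives an explicit lower bound on the friction.
We then extend the exclusion of power transfer to tumbling swimmers and time-dependent potentials.
All steps are analytical, and the auxiliary inequalities are proved in the appended Supplemental Material (SM).

\textit{Model and main result---}
Noninteracting particles of density $\rho_0$ and mobility $\mu$ obey
\begin{equation}
\dot{\br}=v_0\bm e-\mu\nabla U(\br-\vV t),
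\label{eq:model}
\end{equation}
where the orientation $\bm e$ diffuses on $S^{d-1}$ with generator $D_r\nabla_{\bm e}^2$.
The probe is a smooth localized potential $U$ moving at velocity $\vV$.
A free particle has long-time diffusivity $D_a=v_0^2/[d(d-1)D_r]$ and a real self-ISF $\Phi_0(q,t)=\langle\ee^{-\ii\vq\cdot[\br(t)-\br(0)]}\rangle$.
Define
\begin{equation}
\cG(q,\omega)=\int_0^\infty\dd t\,\ee^{\ii\omega t}\Phi_0(q,t),
\qquad
\cK(q,\omega)=\frac{\Im\cG(q,\omega)}{\omega},
\end{equation}
where $\cK$ is even in $\omega$ and is extended continuously to $\omega=0$.
At order $U^2$, the power delivered to the probe and the linear friction tensor are~\cite{woo1}
\begin{align}
\dot W_{\rm bath}&=-\mu\rho_0\int_{\vq}q^2|U_{\vq}|^2(\vq\cdot\vV)^2\,\cK(q,\vq\cdot\vV),
\label{eq:power}\\
\gamma_{ij}&=\mu\rho_0\int_{\vq}q_iq_jq^2|U_{\vq}|^2\,\cK(q,0),
\label{eq:friction}
\end{align}
with $\int_{\vq}=\int\dd^dq/(2\pi)^d$.

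Our main result is that, for every integer $d\geq3$ and all $v_0,D_r,q>0$,
\begin{align}
\cK(q,\omega)&>0\quad\text{for all real }\omega,
\label{eq:main}\\
\cK(q,0)&\geq\frac{1}{3D_a^2q^4}.
\label{eq:static}
\end{align}
In particular, $\dot W_{\rm bath}<0$ for every nonzero weak probe at every $\vV\neq0$.

\textit{Angular sum rule---}
We use the reduced phase velocity $\nu=\omega/(qv_0)\geq0$, its square $x=\nu^2$, and $\varepsilon=D_r/(qv_0)$.
Let $p_n$ be the Gegenbauer polynomials in $\widehat{\vq}\cdot\bm e$ that are orthonormal for uniformly distributed $\bm e$.
They are eigenfunctions of $-\nabla_{\bm e}^2$ with eigenvalues $\ell_n=n(n+d-2)$.
Evaluated at $\nu$, they satisfy
\begin{equation}
\nu p_n=a_np_{n-1}+a_{n+1}p_{n+1},
\qquad
b_n\equiv a_n^2=\frac{n(n+d-3)}{(2n+d-2)(2n+d-4)},
\label{eq:poly}
\end{equation}
with $p_0=1$ and $a_0=0$.
The self-ISF is $\langle1,\ee^{-t\mathcal H}1\rangle$, where $\mathcal H=\ii v_0\vq\cdot\bm e-D_r\nabla_{\bm e}^2$.
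Expanding the resolvent of $\mathcal H$ in the $p_n$ gives $\cG=\ii\psi_0/(qv_0)$ and the usual hierarchy~\cite{spakowitz,mehraeen}
\begin{equation}
\zeta_n\psi_n-a_n\psi_{n-1}-a_{n+1}\psi_{n+1}=\delta_{n0},
\qquad
\zeta_n=\nu+\ii\lambda_n,\quad\lambda_n=\varepsilon\ell_n.
\label{eq:hierarchy}
\end{equation}

The operator $\mathcal H$ is a bounded perturbation of the spherical Laplacian.
Its eigenvalues have positive real part, because constants are not eigenfunctions.
Hence $\Phi_0$ decays exponentially, and Eq.~\eqref{eq:hierarchy} has a unique square-summable solution, continuous in $\nu$.
The hierarchy gives $\sup_{j\geq n}|\psi_j|\leq(2/\lambda_n)\sup_{j\geq n-1}|\psi_j|$, so $\psi_n$ decays faster than any exponential, locally uniformly in $\nu$.
This justifies all summations below.

For $n\geq1$ define the flux $J_n=a_n\Im(\psi_{n-1}\psi_n^*)$.
Multiplying Eq.~\eqref{eq:hierarchy} by $\psi_n^*$ and taking the imaginary part gives $J_n-J_{n+1}=\lambda_n|\psi_n|^2$, so
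\begin{equation}
J_n=\sum_{j\geq n}\lambda_j|\psi_j|^2.
\label{eq:flux}
\end{equation}
No amplitude vanishes.
Indeed, $\psi_n=0$ would give $J_{n+1}=0$, hence $\psi_j=0$ for all $j\geq n$, and then for all $j$ by backward recursion.

Let $s_n$ solve the recurrence~\eqref{eq:poly} for $n\geq1$ with $s_0=0$ and $s_1=1/a_1$.
As in the Christoffel--Darboux identity~\cite{szego}, we form discrete Wronskians,
\begin{equation}
A_n=a_{n+1}(p_{n+1}\psi_n-p_n\psi_{n+1}),
\qquad
B_n=a_{n+1}(s_{n+1}\psi_n-s_n\psi_{n+1}).
\end{equation}
They start from $A_0=1$ and $B_0=\psi_0$, tend to zero, and obey
$A_{n-1}-A_n=\ii\lambda_np_n\psi_n$ and $B_{n-1}-B_n=\ii\lambda_ns_n\psi_n$.
Therefore
\begin{align}
\Re(A_{n-1}^*B_{n-1}-A_n^*B_n)
&=\lambda_np_n\Im(\psi_n^*B_{n-1})+\lambda_ns_n\Im(\psi_n^*A_n)\nonumber\\
&=\lambda_np_ns_n(J_n+J_{n+1}).
\end{align}
The left side sums to $\Re\psi_0=\nu(qv_0)^2\cK$.
Inserting Eq.~\eqref{eq:flux} and exchanging the sums, we obtain the sum rule
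\begin{equation}
\cK(q,\omega)=\frac{D_r^2}{(qv_0)^4}\,\Sigma,
\qquad
\Sigma=\sum_{n\geq1}w_n|\psi_n|^2,
\label{eq:sumrule}
\end{equation}
with weights
\begin{equation}
w_n=\ell_n\Theta_n,
\qquad
\Theta_n=\ell_ny_n+2\sum_{j<n}\ell_jy_j,
\qquad
y_n=\frac{p_n(\nu)s_n(\nu)}{\nu}.
\label{eq:weights}
\end{equation}
By parity the $y_n$ are polynomials in $x$, so Eq.~\eqref{eq:sumrule} also holds at $\nu=0$.
The weights do not depend on $\varepsilon$.
The first two follow from
\begin{equation}
\Theta_1=d(d-1),
\qquad
\Theta_2=\frac{d}{d-1}\left[d^2-6d+2+d^2(d+2)x\right].
\label{eq:theta12}
\end{equation}

\textit{Four and higher dimensions---}
For $d\geq4$ we show in Sec.~S1 of the SM that
\begin{equation}
\Theta_n\geq\Theta_{n-2}\qquad(n\geq3).
\label{eq:twostep}
\end{equation}
If $\Theta_2\geq0$, all weights are nonnegative and $w_1>0$, so $\Sigma>0$.
This covers every $d\geq6$.
It leaves the windows $x<1/16$ in $d=4$ and $x<3/175$ in $d=5$.
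In both, Sec.~S1 gives
\begin{equation}
w_1\geq36,\quad w_2\geq-64,\quad w_3\geq720,\quad w_4\geq192,
\label{eq:window45}
\end{equation}
and all later weights are positive by Eq.~\eqref{eq:twostep}.

The hierarchy prevents $\psi_2$ from being large compared with its neighbors.
Let $R=k_1|\psi_1|^2+k_3|\psi_3|^2+192|\psi_4|^2$ with $k_1,k_3>0$, and suppose that $R\leq64|\psi_2|^2$.
We apply the Cauchy--Schwarz inequality to
$\zeta_2\psi_2=a_2\psi_1+a_3\psi_3$ and to $a_3\psi_2=\zeta_3\psi_3-a_4\psi_4$.
Since $b_n\leq1/4$, this gives $|\zeta_2|^2\leq16(k_1^{-1}+k_3^{-1})$ and $b_3\leq64|\zeta_3|^2/k_3+1/12$.
With $|\zeta_3|/|\zeta_2|\leq\ell_3/\ell_2\leq15/8$ we find
\begin{equation}
b_3\leq\frac{3600}{k_3}\left(\frac1{k_1}+\frac1{k_3}\right)+\frac1{12}.
\label{eq:test}
\end{equation}
For $(k_1,k_3)=(36,720)$ the right side is $11/48$, which contradicts $b_3\geq5/21$.
Thus $\Sigma\geq R-64|\psi_2|^2>0$, and Eq.~\eqref{eq:main} holds for all $d\geq4$.

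\textit{Three dimensions---}
In $d=3$ we write $\Sigma=\sum_{n\geq1}c_nM_n$, with $M_n=|\psi_n|^2/(2n+1)$ and $c_n=(2n+1)w_n$.
Let $\xi=1-45x/7$.
Section~S2 establishes
\begin{equation}
\begin{gathered}
c_1=36,\qquad c_2=-315\xi,\qquad c_3\geq4284\xi,\\
x\geq\tfrac1{50}:\quad c_n\geq0\ \ (n\geq3),\\
x\leq\tfrac1{50}:\quad c_4\geq-3544,\ \ c_5\geq35310,\ \ c_6\geq-9828,\ \ c_n\geq0\ \ (n\geq7).
\end{gathered}
\label{eq:weights3}
\end{equation}
Only the harmonics $n=2,4,6$ can therefore contribute negatively.
Section~S3 shows that $M_n$ is nonincreasing and that
\begin{equation}
M_2^2\leq C M_1M_3\quad\left(x\leq\tfrac7{45}\right),
\qquad
M_4^2\leq4M_3M_5\quad\left(x\leq\tfrac1{50}\right).
\label{eq:amplitudes}
\end{equation}
Here $C=5.2$, which improves to $C=3.63$ at $x=0$.

For $x\geq7/45$ all $c_n$ are nonnegative, so $\Sigma\geq36M_1>0$.
For $x<7/45$ we have $0<\xi\leq1$, and the inequality of arithmetic and geometric means gives
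\begin{equation}
315\xi M_2\leq36M_1+\frac{315^2C}{144}\xi^2M_3\leq36M_1+3584\xi M_3.
\end{equation}
The first three terms of $\Sigma$ thus add up to at least $700\xi M_3>0$.
This settles $x\geq1/50$.

For $x\leq1/50$, the same three terms give at least $610M_3$.
For the remaining terms we use $M_6\leq M_5$ and Eq.~\eqref{eq:amplitudes}:
\begin{align}
500M_3+\sum_{n\geq4}c_nM_n
&\geq500M_3+25482M_5-3544M_4\nonumber\\
&\geq\left(\sqrt{500\times25482}-3544\right)M_4>0.
\label{eq:tail}
\end{align}
Hence $\Sigma>0$, which completes the proof of Eq.~\eqref{eq:main}.

\textit{Lower bound on the linear friction---}
At $\omega=0$, the $n=0$ member of the hierarchy fixes $|\psi_1|^2=d$.
The first term of the sum rule is then exactly $1/(D_aq^2)^2$, the static kernel of a Brownian particle with diffusivity $D_a$.
Equation~\eqref{eq:static} states that the other terms cancel at most two thirds of it.

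For $d\geq6$ the other terms are nonnegative.
For $d=4,5$ we have $w_3\geq1200$ at $x=0$ (Sec.~S1).
The choice $(k_1,k_3)=(24,1200)$ makes the right side of Eq.~\eqref{eq:test} equal to $253/1200<5/21$.
Therefore $\Sigma\geq(w_1-24)|\psi_1|^2\geq w_1|\psi_1|^2/3$.
For $d=3$, Eq.~\eqref{eq:tail} leaves $\Sigma\geq36M_1-315M_2+3784M_3$.
Since $315^2\times3.63<4\times24\times3784$, Eq.~\eqref{eq:amplitudes} gives $315M_2\leq24M_1+3784M_3$, and so $\Sigma\geq c_1M_1/3$.
This proves Eq.~\eqref{eq:static}.

By Eq.~\eqref{eq:friction}, the friction along every direction is at least one third of that in a Brownian bath with the same $\mu$, $\rho_0$, and diffusivity $D_a$.
For an isotropic probe,
\begin{equation}
\gamma\geq\frac{\mu\rho_0}{3dD_a^2}\int\dd^dr\,U(\br)^2,
\end{equation}
whatever the ratio of persistence length to probe size.

\textit{Tumbling and translational diffusion---}
The function $\cG$ is bounded and analytic for $\Im\omega>0$, and $\Im\cG$ is odd on the real axis.
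For $\eta>0$ the Poisson formula gives
\begin{equation}
\frac{\Im\cG(q,\omega+\ii\eta)}{\omega}
=\frac{4\eta}{\pi}\int_0^\infty
\frac{\omega'^2\,\cK(q,\omega')\,\dd\omega'}{[(\omega'-\omega)^2+\eta^2][(\omega'+\omega)^2+\eta^2]}>0.
\label{eq:poisson}
\end{equation}
Setting $\eta=D_tq^2$ shows that translational diffusion preserves positivity, as observed in Ref.~\cite{woo1}.

We next add tumbles of finite duration, following the renewal description of bacterial motion~\cite{zhao}.
An ABP stops at rate $\alpha$ and restarts at rate $\alpha'$ in a uniformly random direction, with the same $\mu$ and $D_t\geq0$ in both states.
A single run and a single pause have the transforms
$G_r=\cG(q,\omega+\ii D_tq^2+\ii\alpha)$ and $G_p=(D_tq^2+\alpha'-\ii\omega)^{-1}$.
Summing over alternating runs and pauses from the stationary initial state gives
\begin{equation}
\begin{gathered}
(\alpha+\alpha')\,\cG_{\rm tumble}
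=\alpha'\widetilde G_r+\alpha\widetilde G_p+2\alpha\alpha'\widetilde G_rG_p,\\
\widetilde G_r^{-1}=G_r^{-1}-\alpha\alpha'G_p,
\qquad
\widetilde G_p^{-1}=G_p^{-1}-\alpha\alpha'G_r.
\end{gathered}
\label{eq:tumble}
\end{equation}

We have $G_r=\langle1,f\rangle$, where $(\mathcal H+D_tq^2+\alpha-\ii\omega)f=1$.
Since $f$ is not constant, pairing this equation with $f$ gives $\Re G_r>\alpha\|f\|^2\geq\alpha|G_r|^2$.
Thus $\Re G_r^{-1}>\alpha$, while $\Re G_p^{-1}\geq\alpha'$.
It follows that $|G_r|<1/\alpha$ and $|G_p|\leq1/\alpha'$, so $\widetilde G_r$ and $\widetilde G_p$ have positive real parts.
The ratio $\Im G/\omega$ is positive for $G_p$ and, by Eq.~\eqref{eq:poisson}, for $G_r$.
It is then positive for $\widetilde G_r$, for $\widetilde G_p$, and for the product $\widetilde G_rG_p$.
Hence $\cK_{\rm tumble}>0$.
Instantaneous tumbles give $\cG_{\rm tumble}^{-1}=G_r^{-1}-\alpha$, with the same conclusion.
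Positivity also survives averaging over a population with different speeds and rates.

\textit{Time-dependent probes---}
Let $U(\br,t)$ be any smooth localized potential that vanishes outside a finite time interval.
It may translate, rotate, and change shape.
The linearized density equation has the source $\mu\rho_0\nabla^2U$, independent of the propulsion state, so $\delta\rho_{\vq\omega}=-\mu\rho_0q^2\cG(q,\omega)U_{\vq\omega}$~\cite{woo1,woo3}.
At order $U^2$, Parseval's identity gives the extracted work as
\begin{equation}
W_{\rm bath}=-\int\dd t\,\dd^dr\,\rho\,\partial_tU
=-\mu\rho_0\int_{\vq}\int\frac{\dd\omega}{2\pi}\,q^2\omega^2\cK(q,\omega)|U_{\vq\omega}|^2.
\end{equation}
This is the superposition of the traveling-wave result of Ref.~\cite{woo3}.
For all the baths above in $d\geq3$, it is strictly negative unless $U\equiv0$.
These baths thus obey the Kelvin form of the second law at this order, however far they are from equilibrium.

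\textit{Discussion---}
Together with the negative modes found in $d=2$~\cite{woo1}, Eq.~\eqref{eq:main} completes the weak-probe classification of the three standard models.
Negative drag is possible for RTPs only in $d=1$, for ABPs only in $d=2$, and never for Ornstein--Uhlenbeck particles.
In the quasistatic probe dynamics of Ref.~\cite{woo2}, the speed of a free weak probe in a bulk ABP bath therefore always decreases.
The moving states found there in the plane have no three-dimensional counterpart.

The sum rule also indicates why the plane is special.
It holds in $d=2$ with $b_1=1/2$, where $y_n=2\sin(2n\phi)/\sin(2\phi)$ for $\nu=\cos\phi$.
This sequence oscillates about zero, and at $\nu=0$ every even weight is negative.
In $d=3$, $y_n$ oscillates about a positive mean (Sec.~S2).
The mean accumulates in Eq.~\eqref{eq:weights} and outgrows the oscillation after six harmonics.

Our conclusions concern ideal baths and the coefficient of $U^2$ for a fixed probe or protocol.
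They do not exclude power transfer at finite coupling, where correlations between successive displacements enter~\cite{woo2}, or in interacting and chiral baths.
Tumbles with a biased turning angle also remain open.
They change only the relaxation rates $\lambda_n$ in Eq.~\eqref{eq:hierarchy}, so the sum rule offers a starting point for that problem.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

We take $\nu>0$ throughout.
The bounds quoted in the main text are not strict, so they extend to $\nu=0$ by continuity.
We write $[y]_-=\max(-y,0)$.

\subsection*{S1. General identities and weights for $d\geq4$}

\textit{Identities for all $d$---}
The Wronskian $a_n(p_{n-1}s_n-p_ns_{n-1})$ equals $1$.
For $u_n=a_np_{n-1}s_n$, with $u_0=0$, this and Eq.~\eqref{eq:poly} give
\begin{equation}
\begin{gathered}
u_n+u_{n+1}=1+xy_n,
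\qquad
u_n(u_n-1)=xb_ny_{n-1}y_n,\\
b_{n+1}y_{n+1}-b_ny_{n-1}=u_{n+1}-u_n.
\end{gathered}
\label{s:ident}
\end{equation}
The first values are $y_0=0$ and
\begin{equation}
y_1=\frac1{b_1},\qquad
y_2=\frac{x-b_1}{b_1b_2},\qquad
y_3=\frac{(x-b_1-b_2)(x-b_2)}{b_1b_2b_3}.
\label{s:ylow}
\end{equation}

For $n\geq2$ we also have
\begin{equation}
y_{n-1}\geq0\quad\Longrightarrow\quad b_n[y_n]_-\leq b_{n-1}[y_{n-2}]_-+1.
\label{s:growth}
\end{equation}
To see this, let $F(t)=(tp_{n-1}-a_{n-1}p_{n-2})(ts_{n-1}-a_{n-1}s_{n-2})$.
The Wronskian gives $F'^2=1+4\nu y_{n-1}F$, so $|F'|\leq1$ wherever $F\leq0$.
Hence $[F(\nu)]_-\leq[F(0)]_-+\nu$.
Since $F(\nu)=\nu b_ny_n$ and $F(0)=\nu b_{n-1}y_{n-2}$, this is Eq.~\eqref{s:growth}.

\textit{Sums of neighboring terms---}
From now on $d\geq4$, so that
\begin{equation}
b_n=\frac14-\frac{(d-2)(d-4)}{4(2n+d-2)(2n+d-4)}
\end{equation}
is nondecreasing and concave for $n\geq1$.
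Set $t_n=y_{n-1}+y_n$.
Summing the last identity in Eq.~\eqref{s:ident} gives
\begin{equation}
b_nt_n=u_n+e_n,\qquad e_n=\sum_{j=1}^{n-1}(b_{j+1}-b_j)y_j.
\label{s:tn}
\end{equation}
We claim that $t_n\geq0$ and $e_n\geq0$ for all $n\geq1$.

This is clear for $n=1$.
Assume $t_j\geq0$ for $j<n$.
The partial sums $y_1+\dots+y_k=t_k+t_{k-2}+\cdots$ are then nonnegative for $k<n$.
The coefficients $b_{j+1}-b_j$ are nonnegative and nonincreasing, so summation by parts gives $e_n\geq0$.
If $t_n$ were negative, we would have $u_n\leq b_nt_n<0$ and
\begin{equation}
b_n^2t_n^2<u_n(u_n-1)=xb_ny_{n-1}y_n\leq\tfrac14xb_nt_n^2.
\end{equation}
This forces $\nu>2a_j$ for all $j\leq n$.
By induction in Eq.~\eqref{eq:poly}, $p_j$ and $s_j$ are then nonnegative and nondecreasing up to $j=n$, which contradicts $t_n<0$.

\textit{Proof of Eq.~\eqref{eq:twostep}---}
Let $\beta_n=b_n[y_n]_-$.
Because $y_n<0$ implies $y_{n-1}>0$, the conclusion of Eq.~\eqref{s:growth} always holds.
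Thus $\beta_1=0$, $\beta_2\leq1$, and
\begin{equation}
\beta_n\leq\frac{b_{n-1}}{b_{n-2}}\beta_{n-2}+1\qquad(n\geq3).
\label{s:beta}
\end{equation}
In particular $\beta_3\leq1$.
Since $b_n/n$ decreases with $n$, induction also gives $\beta_n\leq n$.

Using $\ell_n-2\ell_{n-1}+\ell_{n-2}=2$, we find for $n\geq3$
\begin{align}
\Theta_n-\Theta_{n-2}&=\ell_{n-2}t_{n-1}+(\ell_n-2)t_n+2y_n\nonumber\\
&\geq\ell_{n-2}(t_{n-1}+t_n)+2y_n.
\end{align}
If $y_{n-1}<0$, then $y_n>0$ and this is positive.
If $y_{n-1}\geq0$, Eqs.~\eqref{s:ident} and~\eqref{s:tn} give $b_n(t_{n-1}+t_n)\geq u_{n-1}+u_n\geq1$, so
\begin{equation}
\Theta_n-\Theta_{n-2}\geq\frac{\ell_{n-2}-2\beta_n}{b_n}.
\label{s:step}
\end{equation}
The right side is nonnegative because $\ell_{n-2}\geq n(n-2)$, with $\beta_3\leq1$ for $n=3$ and $\beta_n\leq n$ for $n\geq4$.

\textit{The two windows---}
In both windows $y_2<0$, so $y_3>0$ and Eq.~\eqref{s:step} applies at $n=4$, with $\beta_4\leq b_3/b_2+1$.

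For $d=4$ and $x\leq1/16$, all $b_n$ equal $1/4$ and $(\ell_1,\dots,\ell_4)=(3,8,15,24)$.
Equations~\eqref{s:ylow} and~\eqref{s:step} give
\begin{equation}
\Theta_1=12,\quad\Theta_2\geq-8,\quad\Theta_3=80-464x+960x^2\geq51,\quad\Theta_4\geq8.
\end{equation}
For $d=5$ and $x\leq3/175$, we have $(b_1,\dots,b_4)=(\frac15,\frac8{35},\frac5{21},\frac8{33})$ and $(\ell_1,\dots,\ell_4)=(4,10,18,28)$.
Then
\begin{equation}
\Theta_1=20,\quad\Theta_2\geq-\tfrac{15}4,\quad
\Theta_3=\tfrac14(458-2597x+6615x^2)\geq100,\quad\Theta_4\geq20.
\end{equation}
These bounds imply Eq.~\eqref{eq:window45}, as well as $w_3\geq1200$ at $x=0$.

\subsection*{S2. Weights for $d=3$}

Here $p_n=\sqrt{2n+1}\,P_n$ and $s_n=\sqrt{2n+1}\,N_n$.
The $P_n$ are the Legendre polynomials, and $N_n$ solves the Legendre recurrence with $N_0=0$ and $N_1=1$.
We write $y_n=(2n+1)\varphi_n$, where $\varphi_n=P_nN_n/\nu$.

\textit{Orders $n\leq5$---}
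The recurrence gives $\Theta_1=6$, $\Theta_2=-21\xi/2$, and
\begin{equation}
\begin{aligned}
\Theta_3&=525x^2-320x+51,\\
16\Theta_4&=25x(2205x^2-2373x+683)-315\\
&=(50x-1)(1102.5x^2-1164.45x+318.211)+3.211,\\
32\Theta_5&=654885x^4-1016505x^3+495327x^2-77455x+4980\\
&=(809x^2-628x+60)^2+x^2(404x^2-401x+100)\\
&\qquad+(3763x^2-2095x+1380).
\end{aligned}
\label{s:low}
\end{equation}
The decimals are exact.
Apart from the one that is squared, every displayed quadratic has negative discriminant.
Hence $\Theta_3>0$, $\Theta_5>0$, and $\Theta_4\geq-315/16$ for all $x\geq0$, and $\Theta_4>0$ for $x\geq1/50$.
We also have $\Theta_3\geq51\xi$.
For $x\leq1/50$, $\Theta_5\geq(4980-77455x)/32\geq107$.

The factors $(2n+1)\ell_n$ are $6,30,84,180,330,546$ for $n=1,\dots,6$.
Equation~\eqref{eq:weights3} therefore follows once we show that $\Theta_n\geq0$ for $n\geq6$, except when $n=6$ and $x<1/50$, where we need only $\Theta_6\geq-18$.

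\textit{Large phase velocities---}
Fix $n\geq6$, and set $\sigma=1-x$ and $L=\sigma\ell_n$.
The Wronskian gives $N_k/P_k=\sum_{j=1}^k(jP_{j-1}P_j)^{-1}$.
If $\nu$ exceeds the largest zero $\cos\phi_1$ of $P_n$, then $y_1,\dots,y_n$ and $\Theta_n$ are positive.
We use the classical bound $\phi_1>3\pi/(4n+2)$ (Secs.~6.3 and 6.21 of Ref.~\cite{szego}).
The quantity $\ell_n\sin^2[3\pi/(4n+2)]$ increases with $n$ and exceeds $5.28$ at $n=6$.
We may thus assume
\begin{equation}
0<x<1,\qquad L\geq\max\left(\tfrac{21}4,\,42\sigma\right).
\label{s:range}
\end{equation}

\textit{Closed form---}
Define
\begin{equation}
\Delta_n^\pm=\varphi_{n-1}\pm\varphi_n,\qquad
Y_n=\sum_{j=1}^nj\Delta_j^+,\qquad
\Pi_n=u_n-\tfrac12-nx\varphi_n.
\end{equation}
The first identity in Eq.~\eqref{s:ident} gives $\Pi_{n-1}=\frac12-u_n+nx\varphi_{n-1}$, so
\begin{equation}
\Pi_n+\Pi_{n-1}=nx\Delta_n^-,\qquad
\Pi_n-\Pi_{n-1}=2u_n-1-nx\Delta_n^+.
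\label{s:pi}
\end{equation}
The last identity reads $(n+1)^2\varphi_{n+1}-n^2\varphi_{n-1}=(2n+1)(u_{n+1}-u_n)$.
Together with the first, it proves by induction that
\begin{equation}
\sigma Y_n=n^2\Delta_n^+-n(2u_n-1)+\sigma n\varphi_n.
\label{s:Y}
\end{equation}
The remaining identity reads $(2u_n-1)^2=1+4xn^2\varphi_{n-1}\varphi_n$.
Eliminating $\varphi_{n-1}$ with Eq.~\eqref{s:Y}, and writing $S=\sigma Y_n$, we obtain
\begin{equation}
\Pi_n^2=\tfrac14+x\varphi_n(S-L\varphi_n).
\label{s:ellipse}
\end{equation}

Next we have
\begin{equation}
\sum_{j=1}^nj(\ell_{j-1}\varphi_{j-1}+\ell_j\varphi_j)
=\frac{\ell_nY_n}{3}+\frac{2}{3\sigma}\left[\ell_n(\Pi_n+\varphi_n)-Y_n\right].
\label{s:closed}
\end{equation}
Both sides vanish at $n=0$ and have the increment $n^3\Delta_n^+-n^2\Delta_n^-$.
For the right side, this follows from $\ell_n=n^2+n$, $\ell_{n-1}=n^2-n$, Eq.~\eqref{s:pi}, and
\[
\sigma(Y_n+Y_{n-1})=2n^2\sigma\Delta_n^+-2n(\Pi_n-\Pi_{n-1})-\sigma n\Delta_n^-,
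\]
which is a consequence of Eq.~\eqref{s:Y}.
The left side of Eq.~\eqref{s:closed} equals $(\Theta_n-\ell_n\varphi_n)/2$.
Hence
\begin{equation}
T\equiv\frac{3\sigma}{2\ell_n}\Theta_n
=S\left(1-\frac2L\right)+2\Pi_n+\kappa\varphi_n,
\qquad\kappa=2+\tfrac32\sigma.
\label{s:T}
\end{equation}
Equation~\eqref{s:ellipse} controls the last two terms, so it remains to bound $S$ from below.

\textit{Lower bound on $S$---}
The standard formula $N_n(\nu)=\frac12\int_{-1}^1\dd t\,[P_n(\nu)-P_n(t)]/(\nu-t)$, with orthogonality and parity, gives
\begin{equation}
\varphi_n=\int_0^1\dd t\,\frac{P_n(\nu)^2-P_n(t)^2}{\nu^2-t^2}.
\end{equation}
Thus $Y_n$ is the same integral with $P_n^2$ replaced by
\begin{equation}
\sum_{j=1}^nj\left[P_{j-1}(t)^2+P_j(t)^2\right]=\ell_nP_n(t)^2+(1-t^2)P_n'(t)^2,
\end{equation}
where the equality is a form of the Christoffel--Darboux identity.
The right side is Sonin's function (Sec.~7.3 of Ref.~\cite{szego}).
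By Legendre's equation its derivative is $2tP_n'^2$, so it increases on $[0,1]$.
Therefore $Y_n\geq0$ for all $n$.

Now let $E_n=(\sigma Y_n-\Pi_n+\varphi_n/2)/(2n+1)$.
Equation~\eqref{s:Y} gives
\[
E_n=\frac{n^2\Delta_n^+}{2n+1}+\frac{1+\varphi_n}{2}-u_n,
\qquad
E_{n-1}=\frac{n^2\Delta_n^+}{2n-1}+\frac{1-\varphi_{n-1}}{2}-u_n,
\]
and hence
\begin{equation}
E_{n-1}-E_n=\frac{Y_n-Y_{n-1}}{(2n-1)2n(2n+1)}.
\label{s:E}
\end{equation}

To find the limit of $E_n$, write $N_n=Q_0P_n-Q_n$ with the Legendre functions of the second kind, and set $H=Q_0/\nu=(\operatorname{artanh}\nu)/\nu$.
For fixed $\nu=\cos\phi$ and $\chi=(n+\frac12)\phi-\frac\pi4$, the classical asymptotics are (Sec.~8.21 of Ref.~\cite{szego})
\[
P_n=\sqrt{\frac{2}{\pi n\sin\phi}}\cos\chi+O(n^{-3/2}),
\qquad
Q_n=-\sqrt{\frac{\pi}{2n\sin\phi}}\sin\chi+O(n^{-3/2}).
\]
It follows that $y_n$ and $\Pi_n$ are bounded, and that $y_n$ has mean value $\lim Y_n/n=2H/(\pi\sqrt\sigma)$.
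Thus $E_\infty=\sqrt\sigma H/\pi$.

We sum Eq.~\eqref{s:E} from $n+1$ to infinity by parts.
Since $Y_j\geq0$, this gives $E_n\geq E_\infty-Y_n/[(2n+1)(2n+2)(2n+3)]$.
With $(2n+2)(2n+3)\geq4\ell_n$ we conclude that
\begin{equation}
S\left(1+\frac1{4L}\right)\geq S_0+\Pi_n-\frac{\varphi_n}2,
\qquad
S_0=\frac{2n+1}{\pi}\sqrt\sigma H\geq\frac2\pi\sqrt L\,H.
\label{s:lower}
\end{equation}

\textit{The range $x\geq1/50$---}
Set $G=\varphi_n-S/(2L)$, $r^2=1+xS^2/L$, and $B^2=1+\kappa^2/(4xL)$.
Equation~\eqref{s:ellipse} becomes $4\Pi_n^2+4xLG^2=r^2$.
By the Cauchy--Schwarz inequality, both $|2\Pi_n+\kappa G|$ and $|2\Pi_n-G|$ are at most $rB$.
Since $\kappa\geq2$ and $S\geq0$, Eqs.~\eqref{s:T} and~\eqref{s:lower} give
\begin{equation}
T\geq S\left(1-\frac1L\right)-rB,
\qquad
S_0\leq S\left(1+\frac1{2L}\right)+\frac{rB}2.
\label{s:pair}
\end{equation}
Let $A=(1-1/L)^2-xB^2/L$.
Then
\[
LA=L-3+\sigma-\frac{\sigma}{L}\left(\frac32+\frac{9\sigma}{16}\right)\geq L-3>0.
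\]

Suppose that $T\leq0$.
Squaring the first inequality in Eq.~\eqref{s:pair} gives $S\leq B/\sqrt A$, and hence $r\leq(1-1/L)/\sqrt A$.
The second then gives $S_0\leq3B/(2\sqrt A)$, which implies
\begin{equation}
H^2(L-3)\leq\frac{9\pi^2}{16}\left[1+\frac{(1+3\sigma/4)^2}{xL}\right].
\label{s:criterion}
\end{equation}

We show that Eq.~\eqref{s:criterion} fails throughout the range~\eqref{s:range} when $x\geq1/50$.
Its left side increases with $L$ and its right side decreases, so it suffices to take the smallest allowed $L$.
For $\sigma\leq1/8$ this is $L=21/4$.
The left side then decreases with $\sigma$ and the right side increases, so the worst case is $\sigma=1/8$.

For $\sigma\geq1/8$ we take $L=42\sigma$.
The left side is $\sigma H^2(42-3/\sigma)$.
It increases with $\sigma$, because $\sqrt\sigma H=\eta/\sinh\eta$ for $\nu=\tanh\eta$.
The right side is
\[
\frac{9\pi^2}{16}\left[1+\frac1{42}\left(\frac1\sigma+\frac{49}{16(1-\sigma)}-\frac9{16}\right)\right],
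\]
which is convex in $\sigma$.
Only endpoint values are therefore needed:
\begin{center}
\begin{tabular}{c|ccc}
$\sigma$ & $1/8$ & $3/4$ & $49/50$\\\hline
left side & $>7.4$ & $>34$ & $>34$\\
right side & $<7.1$ & $<7.3$ & $<26$
\end{tabular}
\end{center}
Here $H^2=\frac87\ln^2(\sqrt8+\sqrt7)>3.3$ at $\sigma=1/8$, and $H=\ln3$ at $\sigma=3/4$.
On each of the two intervals the left side exceeds the right side.
Hence $\Theta_n>0$ for $n\geq6$ and $x\geq1/50$.

\textit{The range $x\leq1/50$---}
We first show by induction that $\varphi_k\geq-1$ for all $k$, starting from $\varphi_0=0$ and $\varphi_1=1$.
If $\varphi_{k-1}\geq0$, Eq.~\eqref{s:growth} gives
\[
k^2[\varphi_k]_-\leq(k-1)^2[\varphi_{k-2}]_-+2k-1\leq k^2.
\]
If $\varphi_{k-1}$ and $\varphi_k$ are both negative, Eq.~\eqref{s:Y} and $Y_k\geq0$ give
$k|\Delta_k^+|\leq|2u_k-1|\leq[1+xk^2(\Delta_k^+)^2]^{1/2}$.
Then $|\varphi_k|\leq|\Delta_k^+|\leq1/(k\sqrt\sigma)<1$.

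In this range $L\geq0.98\,\ell_n\geq41.16$.
Also $\sqrt\sigma H\geq0.9966$, so $S_0\geq0.3172(2n+1)$.

If $\varphi_n>0$, Eq.~\eqref{s:ellipse} gives $2|\Pi_n|\leq(1+xS^2/L)^{1/2}\leq1+0.023S$.
We use $1-2/L\geq\frac12[1+1/(4L)]+0.4$ in Eq.~\eqref{s:T} and apply Eq.~\eqref{s:lower}:
\[
T\geq\tfrac12S_0+0.4S+\tfrac52\Pi_n\geq\tfrac12S_0-\tfrac54>0.
\]

If $\varphi_n\leq0$, Eq.~\eqref{s:ellipse} gives $|\Pi_n|\leq1/2$.
With $\theta=(1-2/L)/[1+1/(4L)]\geq1-9/(4L)$, the same two equations give
\[
T\geq\theta S_0+(2+\theta)\Pi_n+\left(\kappa-\frac\theta2\right)\varphi_n\geq\theta S_0-\frac92.
\]
For $n\geq7$ we have $\theta S_0\geq0.959\times4.758>4.5$, so $\Theta_n>0$.
For $n=6$ we have $\theta S_0\geq0.945\times4.123>3.89$, so $\Theta_6=28T/\sigma\geq-18$.
This completes the proof of Eq.~\eqref{eq:weights3}.

\subsection*{S3. Amplitudes for $d=3$}

Let $f_n=\psi_n/\sqrt{2n+1}$, so that $M_n=|f_n|^2$ and
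\begin{equation}
nf_{n-1}+(n+1)f_{n+1}=(2n+1)\zeta_nf_n\qquad(n\geq1).
\label{s:f}
\end{equation}
We first prove
\begin{equation}
\frac{M_{n-1}}{M_n}\geq1+\frac{3(n+2)}{n}\lambda_n^2\qquad(n\geq1).
\label{s:ratio}
\end{equation}
The argument is a damped analogue of the sum-of-squares representations used for Tur\'an determinants~\cite{bustoz}.

\textit{Monotonicity---}
Define $g_n=(n+1)(\zeta_nf_n-f_{n+1})$.
For $n\geq1$ this also equals $n(f_{n-1}-\zeta_nf_n)$.
With $f_n^*g_n=\nu Z_n+\ii I_n$, where $Z_n$ and $I_n$ are real, the two expressions give
\begin{equation}
X_n\equiv n(M_{n-1}-M_n)=Z_{n-1}+Z_n.
\label{s:X}
\end{equation}
Taking the squared moduli of $f_{n-1}=\zeta_nf_n+g_n/n$ and $f_{n+1}=\zeta_nf_n-g_n/(n+1)$, we find
\begin{equation}
h_n\equiv X_n+X_{n+1}-4xZ_n
=(1-|\zeta_n|^2)M_n+\frac{|g_n|^2}{n(n+1)}+4\lambda_nI_n.
\label{s:h}
\end{equation}

To compute $\delta_n=h_n-h_{n+1}$, put $m=n+1$ and $j=\Im(f_nf_m^*)$.
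From $g_n=m(\zeta_nf_n-f_m)$ and $g_m=m(f_n-\zeta_mf_m)$ we obtain
\[
I_n=m(j+\lambda_nM_n),\qquad I_m=m(j-\lambda_mM_m),
\]
\[
(1-|\zeta_n|^2)M_n-(1-|\zeta_m|^2)M_m+\frac{|g_n|^2-|g_m|^2}{m^2}=2(\lambda_n+\lambda_m)j.
\]
Rotational diffusion enters through the identity $m(\lambda_m-\lambda_n)=\lambda_n+\lambda_m$.
It gives
\begin{align}
\delta_n&=\frac{|g_n|^2}{nm^2}+\frac{|g_m|^2}{(n+2)m^2}
+4m(\lambda_n^2M_n+\lambda_m^2M_m)-2(\lambda_n+\lambda_m)j\nonumber\\
&=\frac1n\left|\frac{g_n}m-\ii n\lambda_nf_n\right|^2
+\frac1{n+2}\left|\frac{g_m}m-\ii(n+2)\lambda_mf_m\right|^2\nonumber\\
&\qquad+3(n+2)\lambda_n^2M_n+3n\lambda_m^2M_m.
\label{s:sos}
\end{align}

Let $\mathsf T$ denote the shift $n\mapsto n+1$.
Equations~\eqref{s:X} and~\eqref{s:h} state that
\[
X_n=(1+\mathsf T)Z_{n-1},\qquad
\delta_n=(1-\mathsf T)\left[1+(2-4x)\mathsf T+\mathsf T^2\right]Z_{n-1}.
\]
The sequences decay faster than any exponential, so the last operator can be inverted by its power series in $\mathsf T$.
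The Chebyshev polynomials of the second kind $\mathcal U_k$ have the generating function
\[
\sum_{k\geq0}\mathcal U_k(\nu)^2t^k=\frac{1+t}{(1-t)[1+(2-4x)t+t^2]}.
\]
Consequently
\begin{equation}
X_n=\sum_{k\geq0}\mathcal U_k(\nu)^2\,\delta_{n+k}\geq\delta_n\geq3(n+2)\lambda_n^2M_n,
\end{equation}
which is Eq.~\eqref{s:ratio}.
In particular, $M_n$ is nonincreasing.

\textit{Proof of Eq.~\eqref{eq:amplitudes}---}
For all $\nu\geq0$, Eq.~\eqref{s:ratio} gives
\[
\frac{M_1}{M_2}\geq1+216\varepsilon^2,\qquad
\frac{M_3}{M_4}\geq1+1800\varepsilon^2,\qquad
\frac{M_5}{M_6}\geq1+7056\varepsilon^2.
\]
Since $|\zeta_3|^2=x+144\varepsilon^2$, it follows that $|\zeta_3|^2M_4/M_3\leq\max(x,0.08)$.
The relation $3f_2=7\zeta_3f_3-4f_4$ then gives
\[
\frac{M_2}{M_3}\leq\frac{49x+56\sqrt{\max(x,0.08)}+16}{9}+784\varepsilon^2.
\]
The first term is below $5.2$ for $x\leq7/45$ and below $3.63$ at $x=0$.
Because $784<3.63\times216$, we obtain $M_2/M_3\leq C(1+216\varepsilon^2)\leq CM_1/M_2$ in both cases.

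For $x\leq1/50$, $|\zeta_5|^2=x+900\varepsilon^2$ similarly gives $|\zeta_5|^2M_6/M_5\leq(5/14)^2$.
From $5f_4=11\zeta_5f_5-6f_6$ we find
\[
\frac{M_4}{M_5}\leq\frac{121x+132\times\frac5{14}+36}{25}+4356\varepsilon^2
\leq4(1+1800\varepsilon^2)\leq\frac{4M_3}{M_4}.
\]
This proves Eq.~\eqref{eq:amplitudes}.

\end{document}
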